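# Finite jet determination at the boundary by linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ebenfelt's theorem that a holomorphic mapping which sends a smooth $k_0$-nondegenerate real hypersurface diffeomorphically into another one is determined by its $2k_0$-jet at a boundary point. The difference of two such mappings satisfies a linear equation on the hypersurface. We prove uniqueness for this equation using the Leibniz rule, Cramer's rule, and uniqueness for linear ordinary differential equations.

## 0. Introduction

By H. Cartan's uniqueness theorem, two automorphisms of a bounded domain in $\mathbb C^N$ that agree to first order at an interior point are equal. At a boundary point, the number of derivatives needed depends on the geometry of the boundary. Two suffice at a Levi nondegenerate point, by the theory of E. Cartan, Tanaka, and Chern and Moser [CM]. Ebenfelt [E] extended this to smooth hypersurfaces that are only finitely nondegenerate. Our purpose is to give an elementary proof of his theorem.

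Throughout, smooth means $C^\infty$, and $N=n+1\ge2$. Let $M\subset\mathbb C^N$ be a smooth real hypersurface with defining function $\rho$ near $p_0\in M$. Fix a local basis $L_{\bar1},\dots,L_{\bar n}$ of the CR vector fields, and put $L^{\bar\alpha}=L_{\bar1}^{\alpha_1}\cdots L_{\bar n}^{\alpha_n}$. We call a smooth mapping $c\colon M\to\mathbb C^r$ *$k$-spanning* at $p_0$ if

$$\operatorname{Span}\{L^{\bar\alpha}c(p_0):|\alpha|\le k\}=\mathbb C^r.\tag{0.1}$$

The hypersurface $M$ is *$k_0$-nondegenerate* at $p_0$ if the complex gradient $\rho_z=(\rho_{z_1},\dots,\rho_{z_N})$ is $k_0$-spanning there. It is *finitely nondegenerate* at $p_0$ if this holds for some $k_0$.

**Theorem 1** (Ebenfelt [E, Theorem 1]). *Let $M,M'\subset\mathbb C^N$ be smooth real hypersurfaces, with $M$ $k_0$-nondegenerate at $p_0$, and let $U\subset\mathbb C^N$ be a connected open set having $M$ in its boundary. Suppose that $f,g\colon U\to\mathbb C^N$ are holomorphic and smooth up to $M$, and that each maps $M$ diffeomorphically into $M'$. If*

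$$\partial_z^\gamma f(p_0)=\partial_z^\gamma g(p_0),\qquad|\gamma|\le2k_0,\tag{0.2}$$

*then $f\equiv g$ in $U$.*

As in the local setting of [E], the hypothesis on $U$ is understood to mean that $U$ contains one side of $M$ near $p_0$.

The proof in [E], which builds on work of Han [H2], has two parts. The first constructs a nonlinear complete system of order $k_0^3+k_0^2+k_0+2$ for CR diffeomorphisms, by means of higher order Levi tensors, commutator identities, and a long elimination. The second lowers the order of the jet to $2k_0$ by invoking the formal determination theorem of Baouendi, Ebenfelt, and Rothschild [BER2].

Kim and Zaitsev [KZ] obtained complete systems in any codimension from approximate Segre sets. For hypersurfaces, these give determination by $4k_0$-jets. Ebenfelt and Lamel [EL, Theorem 7] gave another proof, which also covers nondegenerate mappings into higher dimensions and again goes through a complete system for the mapping itself. For the real-analytic case see [BER1], for other methods in the smooth category see [BDL] and [T], and for a survey see [LM].

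We shall use neither a nonlinear system nor the formal theory. Instead, we subtract the equations satisfied by $f$ and $g$, and apply the following linear statement to $f-g$. We write $c\cdot v=\sum c_iv_i$.

**Theorem 2.** *Let $M\subset\mathbb C^N$ be a smooth real hypersurface, finitely nondegenerate at $p_0$. Let $A,u\colon M\to\mathbb C^r$ be smooth, with $A$ $k$-spanning at $p_0$ and $u$ CR, and suppose that*

$$\operatorname{Re}(A\cdot u)=0\quad\text{on }M.\tag{0.3}$$

*If the $2k$-jet of $u$ at $p_0$ is zero, then $u$ vanishes near $p_0$.*

Several of the ideas below are borrowed. Differentiating an equation along CR vector fields and solving for the unknown is the classical reflection argument; see [H1]. It has been applied to linear equations like (0.3) in the study of infinitesimal deformations [CH] and infinitesimal automorphisms [FL]. Reflecting twice to reach the order $2k$ follows the pattern of the Segre set arguments in [BER1–2], and the concluding differential equation is the usual last step in the method of complete systems. The linearization is Hadamard's lemma.

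The simplification comes from linearizing before anything else is done. The elimination then reduces to two inclusions between ideals of smooth functions, and the commutator calculus of [E, Proposition 3.18] is replaced by the short Proposition 1.5. Theorems 1 and 2 are proved in §3.

## 1. Preliminaries

We assume that $M$ is finitely nondegenerate at $p_0$, and work in the ring $\mathcal E$ of germs at $p_0$ of smooth complex-valued functions on $M$. An ideal of $\mathcal E$ is called *stable* if every CR vector field maps it into itself. An ideal generated by CR functions is stable, by the Leibniz rule.

Number the coordinates so that $\rho_{z_N}(p_0)\ne0$. The vector fields

$$D_j=\partial_{z_j}-\frac{\rho_{z_j}}{\rho_{\bar z_N}}\,\partial_{\bar z_N}\quad(1\le j\le N),\qquad \Lambda_j=\partial_{\bar z_j}-\frac{\rho_{\bar z_j}}{\rho_{\bar z_N}}\,\partial_{\bar z_N}\quad(1\le j\le n)\tag{1.1}$$

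form a frame of $\mathbb CTM$ near $p_0$, and the $\Lambda_j$ span the CR vector fields. All these fields commute, because each commutator is tangent to $M$ and is a multiple of $\partial_{\bar z_N}$, which is not tangent. In particular, $D_j$ takes CR functions to CR functions. On the boundary value of a holomorphic function, $D^\gamma=D_1^{\gamma_1}\cdots D_N^{\gamma_N}$ acts as $\partial_z^\gamma$.

For $t\in\mathbb C^n$, set

$$Y_t=\sum_{j=1}^nt_jD_j,\qquad a_t=-\sum_{j=1}^nt_j\frac{\rho_{z_j}}{\rho_{z_N}},\qquad X_t=Y_t+a_tD_N.\tag{1.2}$$

The terms containing $\partial_{\bar z_N}$ cancel in $X_t$. Thus $X_t=\sum t_j\overline{\Lambda_j}$ is the conjugate of a CR vector field.

**Lemma 1.3.** *If $c\in\mathcal E^r$ is $k$-spanning and $v\in\mathcal E^r$ is CR, then each $v_i$ belongs to the ideal generated by the germs $L^{\bar\alpha}(c\cdot v)$, $|\alpha|\le k$.*

*Proof.* Since $v$ is CR, we have $L^{\bar\alpha}(c\cdot v)=(L^{\bar\alpha}c)\cdot v$. Choose $r$ of these equations for which the vectors $L^{\bar\alpha}c(p_0)$ form a basis of $\mathbb C^r$, and solve for $v$ by Cramer's rule. ∎

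**Lemma 1.4.** *For every $t\ne0$ and $m\ge0$, the vector $(1,a_t,\dots,a_t^m)$ is $k$-spanning for some $k$.*

*Proof.* Define $\tau\colon\mathcal E\to\mathbb C[[\chi_1,\dots,\chi_n]]$ by

$$\tau\varphi=\sum_\alpha L^{\bar\alpha}\varphi(p_0)\,\frac{\chi^\alpha}{\alpha!}.$$

The Leibniz rule, applied to $L_{\bar n}^{\alpha_n},\dots,L_{\bar1}^{\alpha_1}$ in turn, shows that $\tau$ is a homomorphism of $\mathbb C$-algebras. By (0.1), a vector $c$ is $k$-spanning for some $k$ exactly when the series $\tau c_i$ are linearly independent over $\mathbb C$.

If the lemma were false, we would therefore have $P(\tau a_t)=0$ for a nonzero polynomial $P$. Since $P$ splits into linear factors and $\mathbb C[[\chi]]$ has no zero divisors, $\tau a_t$ would be a constant $\mu$. Applying $\tau$ to the identity $\sum_{j\le n}t_j\rho_{z_j}+a_t\rho_{z_N}=0$ would give

$$\sum_{j\le n}t_j\,\tau\rho_{z_j}+\mu\,\tau\rho_{z_N}=0.$$

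As $t\ne0$, this contradicts finite nondegeneracy. ∎

The next result recovers all derivatives of a CR function from those in the complex tangential directions.

**Proposition 1.5.** *Let $I$ be a stable ideal and $v\in\mathcal E$ a CR function. If $X_t^mv\in I$ for all $t\in\mathbb C^n$ and $m\ge0$, then $D^\gamma v\in I$ for all $\gamma$.*

*Proof.* We use induction on $m=|\gamma|$. The case $m=0$ is part of the hypothesis. Let $m\ge1$ and $t\neq0$. Expanding $(Y_t+a_tD_N)^m$ gives

$$X_t^mv=\sum_{i=0}^ma_t^i\,v_i+\sum_{|\gamma|<m}b_\gamma D^\gamma v,\qquad v_i=\binom miY_t^{m-i}D_N^iv,\tag{1.6}$$

with $b_\gamma\in\mathcal E$. The left side lies in $I$ by hypothesis, and the last sum does so by induction. Hence $\sum_ia_t^iv_i\in I$. The $v_i$ are CR and $I$ is stable, so Lemmas 1.3 and 1.4 show that each $v_i\in I$.

Thus, for each $i$, the polynomial

$$t\longmapsto Y_t^{m-i}D_N^iv=\sum_{\beta\in\mathbb Z_+^n,\ |\beta|=m-i}\frac{(m-i)!}{\beta!}\,t^\beta\,D^{(\beta,i)}v$$

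vanishes in the vector space $\mathcal E/I$ for all $t\ne0$. Its coefficients therefore lie in $I$. This accounts for every $D^\gamma v$ with $|\gamma|=m$. ∎

## 2. A linear reflection identity

Let $A$ and $u$ be as in Theorem 2. Denote by $I_m$ the ideal generated by the CR functions $D^\gamma u_j$, where $|\gamma|\le m$ and $1\le j\le r$. Let $\bar I_m$ be the conjugate ideal.

The ideal $I_m$ is stable. Since $X_t$ is the conjugate of a CR vector field, it follows that

$$X_t\bar I_m\subset\bar I_m.\tag{2.1}$$

Every smooth complex vector field $X$ on $M$ is a combination of the fields (1.1). Hence

$$XI_m\subset I_{m+1},\qquad X\bar I_m\subset\bar I_{m+1},\tag{2.2}$$

where the second inclusion is obtained by conjugating the first for $\bar X$.

**Lemma 2.3.** *We have $I_0\subset\bar I_k$ and $\bar I_k\subset I_{2k}$.*

*Proof.* Equation (0.3) says that $A\cdot u=-\bar A\cdot\bar u$, so $A\cdot u\in\bar I_0$. By (2.2), $L^{\bar\alpha}(A\cdot u)\in\bar I_k$ for $|\alpha|\le k$. Lemma 1.3 now gives $u_j\in\bar I_k$, which is the first inclusion.

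By (2.2) again, $D^\gamma u_j\in\bar I_{2k}$ for $|\gamma|\le k$. Thus $I_k\subset\bar I_{2k}$, and conjugation gives the second inclusion. ∎

## 3. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* By Lemma 2.3 and (2.1),

$$X_t^mu_j\in\bar I_k\subset I_{2k}\qquad\text{for all }t,\ m,\ j.$$

Since $I_{2k}$ is stable, Proposition 1.5 shows that it contains every $D^\gamma u_j$. In particular, $I_{2k+1}=I_{2k}$. By (2.2), every vector field on $M$ therefore maps $I_{2k}$ into itself.

Let $J$ be the column vector whose entries are the generators $D^\gamma u_j$, $|\gamma|\le2k$, of $I_{2k}$. Take local coordinates $x=(x_1,\dots,x_{2n+1})$ on $M$ centered at $p_0$. We have shown that there are smooth matrices $C_i$ such that

$$\partial_{x_i}J=C_iJ,\qquad1\le i\le2n+1,\tag{3.1}$$

on a ball about $0$. For $x$ in this ball, $y(s)=J(sx)$ solves the linear ordinary differential equation

$$y'(s)=\Big(\sum_ix_iC_i(sx)\Big)y(s),\qquad0\le s\le1.$$

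We have $y(0)=0$, because the $2k$-jet of $u$ at $p_0$ is zero. Hence $J(x)=y(1)=0$, and in particular $u(x)=0$. ∎

*Proof of Theorem 1.* The restrictions of $f$ and $g$ to $M$ are CR. By (0.2), the CR mapping $u=(f-g)|_M$ has zero $2k_0$-jet at $p_0$. Let $\rho'$ be a defining function of $M'$ on a ball centered at $f(p_0)=g(p_0)$. On $M$ near $p_0$,

$$0=\rho'(f)-\rho'(g)=2\operatorname{Re}(A\cdot u),\qquad A=\int_0^1\rho'_z(g+su)\,ds.\tag{3.2}$$

To apply Theorem 2, we must check that $A$ is $k_0$-spanning. Since $u$ has zero $k_0$-jet at $p_0$, the mapping $A$ has the same $k_0$-jet there as the row vector $B=\rho'_z\circ g$. It is therefore enough to show that $B$ is $k_0$-spanning.

Let $G$ be the matrix with columns $D_1g,\dots,D_Ng$, that is, the complex Jacobian matrix of $g$ along $M$. Its entries are CR, and $dg=G\,dz$ on $TM$. The kernel of $G(p_0)$ is a complex subspace which meets the real hyperplane $T_{p_0}M$ only in $0$, because $g|_M$ is an immersion. Hence $G(p_0)$ is invertible.

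The field $X_t$ annihilates $\bar g$, so applying it to $\rho'(g)=0$ gives $B\cdot X_tg=0$. Letting $t$ run through the unit vectors in (1.2), we obtain

$$BG=\lambda\rho_z,\qquad\lambda=(B\cdot D_Ng)/\rho_{z_N}.\tag{3.3}$$

Here $\lambda(p_0)\ne0$, since $B(p_0)\ne0$ and $G(p_0)$ is invertible. As $G$ is CR, (3.3) yields

$$L^{\bar\alpha}\rho_z=\big(L^{\bar\alpha}(\lambda^{-1}B)\big)\,G.$$

Let $E$ be the span of the vectors $L^{\bar\beta}B(p_0)$, $|\beta|\le k_0$. By the Leibniz rule, $L^{\bar\alpha}\rho_z(p_0)\in E\,G(p_0)$ for $|\alpha|\le k_0$. These vectors span $\mathbb C^N$, so $\dim E=N$. Thus $B$ is $k_0$-spanning, and so is $A$.

Theorem 2 now gives $u=0$ on $M$ near $p_0$. Then also $\partial_{z_j}(f-g)=D_ju=0$ there. Restrict $f-g$ to a side of $M$ contained in $U$, and extend it by zero to the other side. The result is a $C^1$ solution of the Cauchy–Riemann equations in a connected neighborhood of $p_0$. It is holomorphic and vanishes on an open set, so it is zero. Hence $f=g$ on an open subset of $U$, and $f\equiv g$ because $U$ is connected. ∎

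## 4. Concluding remarks

**4.1. CR mappings.** Holomorphic extension to $U$ was needed only in the last paragraph of §3. The same proof therefore shows that two smooth CR diffeomorphisms of $M$ into $M'$ with the same $2k_0$-jet at $p_0$ agree near $p_0$.

Moreover, (3.2) makes sense when $M'$ is a hypersurface in a space of any dimension. If $M$ is finitely nondegenerate at $p_0$ and $\rho'_z\circ g$ is $k$-spanning there, Theorem 2 shows that the germ of the smooth CR mapping $g\colon M\to M'$ is determined by its $2k$-jet. This recovers [EL, Theorem 7] for a finitely nondegenerate source.

**4.2. Dependence on the jet.** The coefficients of the system (3.1) depend on the pair $f,g$. This does not matter for uniqueness, and it is what allows the system to be linear. The further results of [E] on a single system satisfied by all nearby mappings, and on the smooth dependence of mappings on their jets, are neither used nor reproved here.

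## References

Numbered results of [E] and [EL] are quoted from the arXiv versions.

[BER1] M. S. Baouendi, P. Ebenfelt, and L. P. Rothschild, *CR automorphisms of real analytic manifolds in complex space*, Comm. Anal. Geom. 6 (1998), 291–315.

[BER2] M. S. Baouendi, P. Ebenfelt, and L. P. Rothschild, *Rational dependence of smooth and analytic CR mappings on their jets*, Math. Ann. 315 (1999), 205–249.

[BDL] F. Bertrand, G. Della Sala, and B. Lamel, *Jet determination of smooth CR automorphisms and generalized stationary discs*, arXiv:1705.01527.

[CM] S. S. Chern and J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974), 219–271.

[CH] C.-K. Cho and C.-K. Han, *Finiteness of infinitesimal deformations of CR mappings of CR manifolds of nondegenerate Levi form*, J. Korean Math. Soc. 39 (2002), 91–102.

[E] P. Ebenfelt, *Finite jet determination of holomorphic mappings at the boundary*, Asian J. Math. 5 (2001), 637–662; arXiv:math/0001116.

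[EL] P. Ebenfelt and B. Lamel, *Finite jet determination of CR embeddings*, J. Geom. Anal. 14 (2004), 241–265; arXiv:math/0206287.

[FL] S. Fürdös and B. Lamel, *Regularity of infinitesimal CR automorphisms*, arXiv:1611.09112.

[H1] C.-K. Han, *Analyticity of CR equivalences between some real hypersurfaces in $\mathbb C^n$ with degenerate Levi forms*, Invent. Math. 73 (1983), 51–69.

[H2] C.-K. Han, *Complete differential system for the mappings of CR manifolds of nondegenerate Levi forms*, Math. Ann. 309 (1997), 401–409.

[KZ] S.-Y. Kim and D. Zaitsev, *Equivalence and embedding problems for CR-structures of any codimension*, Topology 44 (2005), 557–584; arXiv:math/0108093.

[LM] B. Lamel and N. Mir, *Two decades of finite jet determination of CR mappings*, Complex Anal. Synerg. 8 (2022), article 19.

[T] A. Tumanov, *Infinitesimal automorphisms of quadrics and second jet determination for CR mappings*, arXiv:2207.05307.
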